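\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\reals}{\mathit{REAL}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dif}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\CT}{\mathit{CT}}
\newcommand{\CV}{\mathit{CV}}
\newcommand{\NF}{\mathit{NF}}
\newcommand{\iflz}[2]{\mathtt{iflz}\;#1\;\mathtt{else}\;#2}
\newcommand{\iter}[2]{\mathtt{iter}\;#1\;\mathtt{base}\;#2}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Differential Logical Relations and Bounded Sets\\
{\Large A Short Proof of the Finite Difference Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
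\maketitle

\begin{abstract}
We give a short proof of the Fundamental Theorem of Dal Lago, Gavazzo and
Yoshimizu in its strong form: a simply-typed term whose primitives are weakly
bounded has a finite self-distance. The proof separates terms from
differences. An induction on terms, in which no difference occurs, shows that
programs preserve bounded sets. An induction on types, in which no term
occurs, shows that a set is bounded exactly when its diameter is finite. The
argument covers the original symmetric relation and the whole calculus,
including conditionals and iteration. It also provides an explicit witness
and determines which pairs of programs are at finite distance.
\end{abstract}

\section{Introduction}

When a program is replaced by an approximation, the resulting error usually
depends on how the program is used. The sine function and the identity, for
instance, are close around $0$ and arbitrarily far apart elsewhere. Building
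on an idea of Westbrook and Chaudhuri~\cite{WC}, Dal Lago, Gavazzo and
Yoshimizu~\cite{DGY} capture this dependence by \emph{differential logical
relations}. The difference between two functions is there itself a function,
which receives an input and an error on that input, and returns a bound on
the output error.

Does every program have such a difference from itself? If infinite errors
are allowed, it trivially does (Version~I of the Fundamental Theorem
of~\cite{DGY}). The substantial result is Version~II, the \emph{finite
difference theorem}: if the primitives of a program send bounded sets to
bounded sets, then the program has a self-distance which sends finite errors
to finite errors, hereditarily.

The proof in the long version of~\cite{DGY}, which is the only one we know,
estimates distances along a typing derivation. It relies on the lattice
structure of differences, on symmetry, and on a comparison of nested suprema
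in the application case. It is written out for one free variable, and lists
no case for the conditional or the iterator. Later
work~\cite{DG,Pistone,DHP} obtains fundamental lemmas from a chain rule, but
for \emph{asymmetric} relations, as discussed in~\cite{DHP}. The derivatives
used there need not be self-distances in the original sense (see
Section~\ref{sec:examples}).

What makes the original relation awkward is that it lets the two programs
exchange their arguments, one argument at a time. An induction on terms must
then control every mixture of two nearby environments. Our remedy is to put
all these mixtures in a single \emph{set}, and to remember only that this set
is bounded. Concretely:
\begin{itemize}
\item We define bounded sets at all types, and show that weakly bounded terms
  preserve them (Section~\ref{sec:bounded}). Each case is one inclusion
  between sets, or a definition.
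\item We show that bounded sets have finite diameters, and that sets at finite
  distance from each other are bounded (Section~\ref{sec:diam}). Here the
  exchange of arguments helps: it supplies one bound for each of the two sets.
\item We conclude that any \emph{two} weakly bounded terms of the same type are
  at finite distance. Both versions of the Fundamental Theorem follow, also
  for open terms.
\end{itemize}
No order or quantale structure on higher-type differences is used, nor any
symmetry or triangle law for the relation.

The ingredients have clear precedents. Our bounded sets of functions are the
equibounded sets of bornology~\cite{HN}, and their preservation by terms is
analogous to Howard's majorizability theorem~\cite{Howard}. Diameters are used
in~\cite{DGY} for primitives, and by Geoffroy and Pistone~\cite{GP} at all
types, in a different model. Proving two opposite implications by one
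induction on types goes back to Tait~\cite{Tait}. The contribution here is
Lemma~\ref{lem:key}, which identifies bornological boundedness with finiteness
in the sense of~\cite{DGY}, and the proof that results from it.

\section{A Calculus over the Reals and Its Differences}

This section recalls the setting of~\cite{DGY} and restates its relation in
terms of denotations.

\paragraph*{Terms and Types}
Types and terms are generated by
\begin{align*}
\tau,\rho &::= \reals \mid \tau\to\rho \mid \tau\times\rho,\\
M,N &::= x \mid r \mid f_n \mid \lambda x.M \mid MN \mid \langle M,N\rangle
  \mid \pi_1 \mid \pi_2 \mid \iflz{M}{N} \mid \iter{M}{N}.
\end{align*}
Here $r\in\R$, and $f_n:\reals^n\to\reals$ ranges over a given family of total
functions $\R^n\to\R$, which contains the predecessor $r\mapsto r-1$ and is
otherwise arbitrary. Typing is as usual. The term $\iflz{M}{N}$ has type
$\reals\to\tau$ when $M,N:\tau$, and $\iter{M}{N}$ has type $\reals\to\tau$
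when $M:\tau\to\tau$ and $N:\tau$. Every term other than a variable or an
application is a \emph{value}. We write $\CT(\tau)$ and $\CV(\tau)$ for the
closed terms and the closed values of type $\tau$.

\paragraph*{Semantics}
Types denote sets: $\sem{\reals}=\R$, products are cartesian, and
$\sem{\tau\to\rho}$ is the full function space. A term $\Gamma\vdash M:\tau$
denotes $\sem{M}\gamma\in\sem{\tau}$ under a valuation $\gamma$ of $\Gamma$.
The clauses are the standard ones, together with
\[
(\sem{\iflz{M}{N}}\gamma)(r)=
\begin{cases}\sem{M}\gamma & r<0\\ \sem{N}\gamma & r\geq 0,\end{cases}
\qquad
(\sem{\iter{M}{N}}\gamma)(r)=(\sem{M}\gamma)^{k(r)}(\sem{N}\gamma),
\]
where $k(r)=\max(0,\lfloor r\rfloor+1)$.

Evaluation is call-by-value. It performs $\beta$-reductions, projections and
calls to primitives, and selects a branch of $(\iflz{M}{N})\,r$ by the sign of
$r$. It turns $(\iter{M}{N})\,r$ into $N$ if $r<0$, and into
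$M((\iter{M}{N})(r-1))$ otherwise. All these steps preserve denotations, so
the numeral $\NF(M)$ computed by $M\in\CT(\reals)$ equals
$\sem{M}$.\footnote{The existence of $\NF(M)$ is presupposed by
Definition~\ref{def:dlr}. It is the usual termination property of
simply-typed calculi with iteration~\cite{Tait}, and we make no other use of
it.}

\paragraph*{Differences}
The space $\dif{\tau}$ of \emph{differences} is given by
\[
\dif{\reals}=[0,\infty],\qquad
\dif{\tau\times\rho}=\dif{\tau}\times\dif{\rho},\qquad
\dif{\tau\to\rho}=\bigl(\sem{\tau}\times\dif{\tau}\to\dif{\rho}\bigr).
\]
A difference at $\reals$ is \emph{finite} if it is not $\infty$. A pair is
finite if both components are. A difference $d\in\dif{\tau\to\rho}$ is finite
if $d(a,t)$ is finite for all $a\in\sem{\tau}$ and all finite
$t\in\dif{\tau}$. The finite differences form the set
$\dif{\tau}^{<\infty}$ of~\cite{DGY}.

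\begin{definition}[Differential Logical Relation~\cite{DGY}]\label{def:dlr}
The relations $\delta_\tau\subseteq\CT(\tau)\times\dif{\tau}\times\CT(\tau)$
are defined by
\begin{align*}
\delta_{\reals}(M,d,N) &\iff |\NF(M)-\NF(N)|\leq d;\\
\delta_{\tau\times\rho}(M,(d_1,d_2),N) &\iff
  \delta_\tau(\pi_1M,d_1,\pi_1N)\text{ and }\delta_\rho(\pi_2M,d_2,\pi_2N);\\
\delta_{\tau\to\rho}(M,d,N) &\iff
  \text{for all $V,W\in\CV(\tau)$ and $t\in\dif{\tau}$ with }\delta_\tau(V,t,W),\\
&\qquad\quad \delta_\rho(MV,d(\sem{V},t),NW)\text{ and }
  \delta_\rho(MW,d(\sem{V},t),NV).
\end{align*}
\end{definition}

A function $\R^n\to\R$ is \emph{weakly bounded} if it sends bounded sets to
bounded sets, and a term is weakly bounded if all the $f_n$ occurring in it
are. The finite difference theorem says that each weakly bounded
$M\in\CT(\tau)$ satisfies $\delta_\tau(M,d,M)$ for some finite $d$. Note that
the values $V,W$ in Definition~\ref{def:dlr} need not be weakly bounded.

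\paragraph*{From Terms to Denotations}
Let $D_\tau=\{\sem{M}\mid M\in\CT(\tau)\}$. These sets are closed under
application, pairing and projections, and $D_{\reals}=\R$. By substitution,
$\sem{M}\gamma\in D_\tau$ whenever $\gamma$ takes its values in these sets.
Define $\delta_\tau$ on $D_\tau\times\dif{\tau}\times D_\tau$ by the clauses of
Definition~\ref{def:dlr}, read on elements. Thus $\delta_{\reals}(a,d,b)$
means $|a-b|\leq d$, pairs are compared componentwise, and
$\delta_{\tau\to\rho}(f,d,g)$ means that, for all $a,b\in D_\tau$ and
$t\in\dif{\tau}$,
\begin{equation}\label{eq:arrow}
\delta_\tau(a,t,b)\implies
\delta_\rho(f(a),d(a,t),g(b))\ \text{ and }\ \delta_\rho(f(b),d(a,t),g(a)).
\end{equation}

\begin{lemma}\label{lem:den}
For $M,N\in\CT(\tau)$, we have $\delta_\tau(M,d,N)$ if and only if
$\delta_\tau(\sem{M},d,\sem{N})$.
\end{lemma}
\begin{proof}
Every closed term $L$ has the denotation of a closed value: the numeral
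$\sem{L}$, the pair $\langle\pi_1L,\pi_2L\rangle$, or $\lambda x.Lx$, according
to its type. Hence $\sem{V}$ ranges over $D_\tau$ as $V$ ranges over
$\CV(\tau)$. The two definitions now agree clause by clause, by induction on
the type, since $\NF(M)=\sem{M}$, $\sem{\pi_iM}=\pi_i\sem{M}$ and
$\sem{MV}=\sem{M}(\sem{V})$.
\end{proof}

\section{Making Boundedness Hereditary}\label{sec:bounded}

Differences play no part in this section. For $F\subseteq D_{\tau\to\rho}$ and
$A\subseteq D_\tau$, write $F\cdot A=\{f(a)\mid f\in F,\ a\in A\}$.

\begin{definition}[Bounded Sets]
A subset of $D_{\reals}$ is \emph{bounded} if it is so in the usual sense. A set
$A\subseteq D_{\tau\times\rho}$ is bounded if $\pi_1A$ and $\pi_2A$ are. A set
$F\subseteq D_{\tau\to\rho}$ is bounded if $F\cdot A$ is bounded for every
bounded $A\subseteq D_\tau$.
\end{definition}

The empty set is bounded, and so are subsets and finite unions of bounded
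sets. This follows by induction on types, because the maps $A\mapsto\pi_iA$
and $F\mapsto F\cdot A$ preserve the empty set, inclusions and unions. We use
these facts freely. A singleton, on the other hand, need not be bounded.

\begin{lemma}\label{lem:terms}
Let $\Gamma\vdash M:\tau$ be weakly bounded, and let
$E=\prod_{(x:\sigma)\in\Gamma}E_x$ with each $E_x\subseteq D_\sigma$ bounded.
Then $\sem{M}E=\{\sem{M}\gamma\mid\gamma\in E\}$ is bounded.
\end{lemma}
\begin{proof}
By induction on the typing derivation, for all $E$ at once. Below, $A$ is an
arbitrary bounded set of the appropriate type.
\begin{itemize}
\item Cases $x$ and $r$. We have $\sem{x}E\subseteq E_x$ and
  $\sem{r}E\subseteq\{r\}$.
\item Cases $f_n$ and $\pi_i$. The set $f_n(A)$ is bounded because $f_n$ is
  weakly bounded, and $\pi_iA$ is bounded by definition.
\item Case $\langle N,L\rangle$. The projections of $\sem{\langle N,L\rangle}E$
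  are $\sem{N}E$ and $\sem{L}E$.
\item Case $\lambda x.N$. We have
  $(\sem{\lambda x.N}E)\cdot A=\sem{N}(E\times A)$.
\item Case $NL$. We have $\sem{NL}E\subseteq(\sem{N}E)\cdot(\sem{L}E)$.
\item Case $\iflz{N}{L}$. We have
  $(\sem{\iflz{N}{L}}E)\cdot A\subseteq\sem{N}E\cup\sem{L}E$.
\item Case $\iter{N}{L}$. The sets $P_0=\sem{L}E$ and
  $P_{j+1}=(\sem{N}E)\cdot P_j$ are all bounded. If $c\in\R$ is an upper bound
  of $A$, then
  $(\sem{\iter{N}{L}}E)\cdot A\subseteq P_0\cup\dots\cup P_{k(c)}$.\qedhere
\end{itemize}
\end{proof}

\section{Measuring Bounded Sets through Diameters}\label{sec:diam}

We now turn bounded sets into differences. For $A,B\subseteq D_\tau$, write
$\delta_\tau(A,d,B)$ if $\delta_\tau(a,d,b)$ holds for all $a\in A$ and
$b\in B$. For $a\in\sem{\tau}$ and $t\in\dif{\tau}$, the \emph{star}
\[
\St(a,t)=\bigcup\bigl\{\{a,b\}\bigm| a,b\in D_\tau,\ \delta_\tau(a,t,b)\bigr\}
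\]
collects the arguments which occur in~\eqref{eq:arrow} for this $a$ and this
$t$. It is empty if there are none, in particular if $a\notin D_\tau$.

\begin{definition}[Diameter]
For $A\subseteq D_\tau$, define $\diam_\tau(A)\in\dif{\tau}$ by
\begin{align*}
\diam_{\reals}(A)&=\sup\{|a-b|\mid a,b\in A\},\qquad\text{with }\sup\emptyset=0;\\
\diam_{\tau\times\rho}(A)&=(\diam_\tau(\pi_1A),\diam_\rho(\pi_2A));\\
\diam_{\tau\to\rho}(F)(a,t)&=\diam_\rho(F\cdot\St(a,t)).
\end{align*}
\end{definition}

Three familiar facts about the real line then hold at every type.

\begin{lemma}\label{lem:key}
For every type $\tau$ and all $A,B\subseteq D_\tau$:
\begin{enumerate}
\item[\textup{(1)}] $\delta_\tau(A,\diam_\tau(A),A)$;
\item[\textup{(2)}] if $A$ is bounded, then $\diam_\tau(A)$ is finite;
\item[\textup{(3)}] if $A$ and $B$ are nonempty and $\delta_\tau(A,d,B)$ for
  some finite $d$, then $A$ and $B$ are bounded.
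\end{enumerate}
\end{lemma}
\begin{proof}
We prove the three claims together by induction on the type.
\begin{itemize}
\item Case $\reals$. Claims (1) and (2) are clear. In (3), each of the two sets
  lies within $d$ of any chosen point of the other.
\item Case $\tau\times\rho$. Apply the induction hypothesis to the projections
  of $A$ and $B$.
\item Case $\tau\to\rho$. We call the two sets $F$ and $G$.

(1) Let $f,g\in F$ and $\delta_\tau(a,t,b)$. The four elements
$f(a),g(b),f(b),g(a)$ lie in $F\cdot\St(a,t)$. Claim (1) at $\rho$ therefore
gives both conclusions of~\eqref{eq:arrow} for $d=\diam(F)$.

(2) Let $F$ be bounded, $a\in\sem{\tau}$, and $t$ finite. The star $\St(a,t)$
is either empty or of the form $\{a\}\cup B$, with $B$ nonempty and
$\delta_\tau(\{a\},t,B)$. So it is bounded, by (3) at $\tau$. Hence
$F\cdot\St(a,t)$ is bounded, and its diameter $\diam(F)(a,t)$ is finite by (2)
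at $\rho$.

(3) Let $\delta_{\tau\to\rho}(F,d,G)$ with $F,G$ nonempty and $d$ finite, and
let $A\subseteq D_\tau$ be bounded. We show that $F\cdot A$ and $G\cdot A$ are
bounded. This is clear if $A$ is empty, so pick $a\in A$ and put $t=\diam(A)$.
By (1) and (2) at $\tau$, we have $\delta_\tau(\{a\},t,A)$ with $t$ finite.
Thus $e=d(a,t)$ is finite, and~\eqref{eq:arrow} gives
\[
\delta_\rho(F\cdot\{a\},\,e,\,G\cdot A)
\qquad\text{and}\qquad
\delta_\rho(F\cdot A,\,e,\,G\cdot\{a\}).
\]
All four sets are nonempty, so (3) at $\rho$ shows that $G\cdot A$ and
$F\cdot A$ are bounded.\qedhere
\end{itemize}
\end{proof}

\subsection{The Fundamental Theorem}

\begin{theorem}[Fundamental Theorem]\label{thm:main}
Let $M,N\in\CT(\tau)$ and $d=\diam_\tau\{\sem{M},\sem{N}\}$. Then
$\delta_\tau(M,d,N)$. If $M$ and $N$ are weakly bounded, then $d$ is finite.
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lem:key}(1), read through Lemma~\ref{lem:den}.
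For the second, $\{\sem{M}\}$ and $\{\sem{N}\}$ are bounded by
Lemma~\ref{lem:terms} with $\Gamma$ empty. So is their union, and
Lemma~\ref{lem:key}(2) applies.
\end{proof}

For $N=M$, the two claims are Versions~I and~II of the Fundamental Theorem
of~\cite{DGY}. The same lemmas give a converse.

\begin{corollary}\label{cor:exact}
Terms $M,N\in\CT(\tau)$ satisfy $\delta_\tau(M,d,N)$ for some finite $d$ if and
only if $\{\sem{M}\}$ and $\{\sem{N}\}$ are bounded. In particular, a primitive
has a finite self-distance if and only if it is weakly bounded.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:den} we may pass to denotations. Lemma~\ref{lem:key}(3)
gives one direction, and Lemma~\ref{lem:key}(1,2) gives the other.
\end{proof}

On open terms, the relation of~\cite{DGY} quantifies over mixtures of two
substitutions. A product of stars contains all of them.

\begin{corollary}
Let $\Gamma\vdash M,N:\tau$. For a valuation $\gamma$ of $\Gamma$ and
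$\alpha\in\prod_{(x:\sigma)\in\Gamma}\dif{\sigma}$, put
\[
d(\gamma,\alpha)=\diam_\tau(\sem{M}E\cup\sem{N}E),\qquad
E=\prod_{(x:\sigma)\in\Gamma}\St(\gamma(x),\alpha(x)).
\]
Let $\mathbf{V},\mathbf{W}$ be substitutions of closed values with
$\delta_\sigma(\mathbf{V}(x),\alpha(x),\mathbf{W}(x))$ for all
$(x:\sigma)\in\Gamma$. If $\mathbf{U}$ and $\mathbf{U}'$ each send every $x$ to
$\mathbf{V}(x)$ or to $\mathbf{W}(x)$, then
$\delta_\tau(M\mathbf{U},d(\sem{\mathbf{V}},\alpha),N\mathbf{U}')$. Moreover,
$d(\gamma,\alpha)$ is finite whenever $M,N$ are weakly bounded and every
$\alpha(x)$ is finite.
\end{corollary}
\begin{proof}
For $\gamma=\sem{\mathbf{V}}$, both $\sem{\mathbf{U}}$ and $\sem{\mathbf{U}'}$
lie in $E$, so Lemmas~\ref{lem:key}(1) and~\ref{lem:den} give the first claim.
If every $\alpha(x)$ is finite, the stars are bounded, as seen in the proof of
Lemma~\ref{lem:key}(2). Lemmas~\ref{lem:terms} and~\ref{lem:key}(2) then give
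the second.
\end{proof}

\subsection{Sine and Identity, Revisited}\label{sec:examples}

For finite $\varepsilon$, the star $\St(r,\varepsilon)$ is the interval
$I=[r-\varepsilon,r+\varepsilon]$. The difference which
Theorem~\ref{thm:main} assigns to the sine and the identity is therefore
\[
d(r,\varepsilon)=\diam(\sin(I)\cup I)\leq|r-\sin r|+2\varepsilon,
\]
since the sine is $1$-Lipschitz. This is small when $r$ and $\varepsilon$ are.
It is not the least difference, as $|r-\sin r|+\varepsilon$ also
works~\cite{DGY}.

A variant shows why the asymmetric theory does not yield the theorem directly.
Take the primitive $s(x,y)=\sin(x+y)$, the term
$M=\lambda x.\lambda y.s\langle x,y\rangle$, and $h=\pi/2$. The derivative
of~\cite{DHP} measures deviation from the central value. At inputs $0,0$ with
errors $h,h$, it equals $\sup_{|x|,|y|\leq h}|s(x,y)-s(0,0)|=1$.
Definition~\ref{def:dlr}, however, compares $M\,0$ with $M(-h)$ and then lets
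them exchange the arguments $0$ and $h$. Any self-distance $d$ of $M$ must thus
satisfy
\[
d(0,h)(0,h)\geq|s(0,h)-s(-h,0)|=2.
\]
Our witness takes the value $\diam(\sin[-\pi,\pi])=2$ there.

\section{Conclusion}

Two programs are at finite distance exactly when each of them is bounded, and
weakly bounded programs are bounded for elementary reasons. This accounts for
both versions of the Fundamental Theorem of~\cite{DGY}. The embedding and
categorical results of that paper are separate matters, which we have not
revisited. Two directions suggest themselves.
\begin{itemize}
\item The first is \emph{richer languages}. Lemma~\ref{lem:key} does not inspect
  terms, so a new constant $c$ of any type can be accommodated by checking that
  $\{\sem{c}\}$ is bounded. General recursion would need a new idea, since the
  iterator case rests on a finite union.
\item The second is \emph{sharper witnesses}. At type $\reals\to\reals$, the
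  diameter of a singleton is at most twice the least self-distance, by the
  triangle inequality. We leave open how the two compare at higher types.
\end{itemize}

\end{document}
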